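\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\operatorname{F}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\hR}{\widehat R}
\newcommand{\hK}{\widehat K}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\title[Resolutions of rank two for $sV$]{Free resolutions of rank two for the Brin--Thompson groups $sV$}
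\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $s\geq1$ we show that the trivial module for the Brin--Thompson group $sV$ has a free resolution of rank two in all positive degrees, and that this is optimal in each degree. We also construct a $K(sV,1)$ with five cells in each of the dimensions $2$ and $3$, and two cells in every other positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a quantitative form of the finiteness conditions $\F_\infty$ and $\FP_\infty$ for Thompson's group $V$ and its higher dimensional relatives. Type $\F_\infty$ asks for a $K(G,1)$ with finitely many cells in each dimension, and type $\FP_\infty$ for a resolution of the trivial $\Z G$-module by finitely generated free modules. Neither condition says how many cells or generators are needed. The model for a complete answer is Thompson's group $F$, for which Brown and Geoghegan \cite{BG} built a classifying space with two cells in each positive dimension.

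Brown \cite{Brown} proved that $V$ is of type $\F_\infty$. For Brin's groups $sV$ \cite{Brin}, where $1V=V$, the same was shown by Kochloukova, Mart\'inez-P\'erez and Nucinkis \cite{KMN} when $s=2,3$, and by Fluch, Marschler, Witzel and Zaremsky \cite{FMWZ} for all $s$. The theorem has since been extended to much larger classes of groups \cite{MMN,Thumann1,BZ}. These proofs rest on Brown's criterion, and they do not bound the number of cells independently of $s$ or of the dimension.

The published bounds that we know of concern presentations. Bleak and Quick \cite{BQ} present $V$ with two generators and seven relators, and Quick \cite{Quick} presents $sV$ with two generators and $2s^2+3s+13$ relators. Homology gives no lower bounds, since all these groups are acyclic \cite{SW,Li}.

We determine the smallest possible ranks in all degrees at once.

\medskip\noindent{\bf Main Theorem.} {\sl Let $s\geq1$ and $G=sV$.
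\begin{itemize}
\item[i)] There is a free resolution
$$\cdots\to(\Z G)^2\to(\Z G)^2\to(\Z G)^2\to\Z G\to\Z\to0.$$
In any resolution of $\Z$ by finitely generated free $\Z G$-modules, every term of positive degree has rank at least two.
\item[ii)] There is a $K(G,1)$ with one vertex, five $2$-cells, five $3$-cells, and exactly two cells in each of the dimensions $1,4,5,6,\ldots$
\end{itemize}}

\medskip\noindent
Part i) is Theorem \ref{mainres} and part ii) is Theorem \ref{mainspace}. To our knowledge both are new even for $V$. By i), the number of cells in ii) is optimal outside dimensions $2$ and $3$. We do not claim that it is optimal in these two dimensions, and we have not been able to decide whether five can be replaced by two; see Remark \ref{gap}.

We take from \cite{Brown,FMWZ} only the fact that $G$ is of type $\F_\infty$. Our tool is a completion $\hR$ of $R=\Z G$ in which the sums over certain large finite $2$-groups and $3$-groups tend to zero. It has the following properties:
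\begin{enumerate}
\item $\Tor^R_n(\hR,\Z)=0$ for all $n\geq0$.
\item Any number of sufficiently small generators of an $R$-module can be merged into one, up to the coinvariants of the module. The new generator is annihilated by a fixed element $\gamma\in R$.
\item If a syzygy of $\Z$ becomes free of rank one over $\hR$, then it has two generators. They can be chosen so that the next syzygy again becomes free of rank one over $\hR$.
\end{enumerate}

\noindent
Property (3) follows from the key result, Theorem \ref{key}, and it gives the resolution by induction. The proof of (1) adapts the spectral sequence argument by which Sauer and Thumann \cite{ST,Thumann2} proved that the $\ell^2$-homology of such groups vanishes. In the last section we pass to classifying spaces. There we need a presentation of bounded size and of a particular shape, for which we use ideas of Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL} and of Campbell and Robertson \cite{CR}.

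\section{The group and its generators}\label{group}

Fix $s\geq1$ and let $X$ be the product of $s$ copies of the Cantor set $\{0,1\}^{\mathbb N}$. A \emph{brick} is the set of points of $X$ whose coordinates begin with $s$ prescribed finite words. Replacing these prefixes gives a canonical homeomorphism between any two bricks. A homeomorphism between clopen subsets of $X$ is \emph{admissible} if its domain is a finite disjoint union of bricks, on each of which it is canonical. The group $G=sV$ consists of the admissible homeomorphisms $X\to X$. Groups act on the left, and modules are left modules unless we say otherwise.

Admissible homeomorphisms can be composed, inverted, restricted to clopen sets and glued together. A non-empty clopen set is the disjoint union of any sufficiently large number of bricks. Hence
\begin{equation}\label{equiv}
\text{any two non-empty clopen sets are admissibly homeomorphic.}
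\end{equation}
For $U\neq\emptyset$ clopen, let $G_U$ be the subgroup fixing $X\setminus U$ pointwise. A choice of admissible homeomorphism $X\to U$ gives an isomorphism $\iota_U:G\to G_U$. We call $\iota_U(g)$ the \emph{copy of $g$ in $U$}. The \emph{support} of an element is the set of points it moves.

\begin{definition}
A \emph{transposition} is an involution in $G$ which exchanges two disjoint clopen sets and fixes all other points. For a prime $\ell$, an \emph{$\ell$-cycle} is an element $a\in G$ of order $\ell$ whose support is a proper subset of $X$ of the form $D\sqcup aD\sqcup\cdots\sqcup a^{\ell-1}D$ with $D$ clopen.

An \emph{$\ell$-frame of length $n$} is a sequence of $n$ $\ell$-cycles whose supports are pairwise disjoint and do not cover $X$. By a \emph{frame} we mean a $2$-frame or a $3$-frame.
\end{definition}

We shall use the following known results.

\begin{theorem}\label{known}
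\begin{itemize}
\item[i)] $G$ is simple {\rm\cite{Brin,Brin2}}.
\item[ii)] $G$ is of type $\F_\infty$ {\rm\cite{Brown,KMN,FMWZ}}.
\item[iii)] $H_n(G;\Z)=0$ for all $n\geq1$ {\rm\cite{SW,Li}}.
\item[iv)] {\rm(\cite[Theorem 1.1]{BQ}, \cite[Theorem 1.1]{Quick})} $G$ has a presentation whose generators are the transpositions exchanging two disjoint bricks canonically. Each relation has one of the forms $\tau^2=1$, $\tau'\tau\tau'=\tau''$ or $\tau=\tau_0\tau_1$. In the last form, $\tau_0$ and $\tau_1$ are obtained by halving the two bricks of $\tau$ in one coordinate.
\end{itemize}
\end{theorem}

By \eqref{equiv}, any two $\ell$-frames of the same length are conjugate, term by term. Every $\ell$-frame is the beginning of an infinite sequence all of whose initial segments are $\ell$-frames, and $\iota_U$ takes $\ell$-frames to $\ell$-frames.

Since $G$ is simple and finitely generated, it is generated by transpositions, and also by finitely many $\ell$-cycles for any given $\ell$. For the rest of the paper we fix $k$ such that $G$ is generated by $k$ $2$-cycles and also by $k$ $3$-cycles.

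\begin{lemma}\label{overlap}
If $U$ and $U'$ are clopen and $U\cap U'\neq\emptyset$, then $G_U$ and $G_{U'}$ generate $G_{U\cup U'}$.
\end{lemma}

\begin{proof}
The group $G_{U\cup U'}$ is generated by transpositions. By subdividing, we need only consider a transposition exchanging some $D\subseteq U\setminus U'$ with some $D'\subseteq U'\setminus U$. By \eqref{equiv} there is $g\in G_U$ with $gD\subseteq U\cap U'$. Conjugation by $g$ takes our transposition into $G_{U'}$.
\end{proof}

Suppose that $X$ is partitioned into finitely many clopen \emph{parts}, each identified with $X$ by an admissible homeomorphism. Then the permutations of the parts form a subgroup of $G$.

\begin{lemma}\label{parts}
Let $H\leq G$ satisfy the following conditions.
\begin{itemize}
\item[a)] $H$ contains cyclic permutations of parts, of prime lengths, which generate a group acting transitively on the parts.
\item[b)] Each member of some generating set of $G$ has a copy, in some part, which belongs to $H$.
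\item[c)] Some element of $H$ maps some part to a set meeting two parts.
\end{itemize}
Then $H=G$.
\end{lemma}

\begin{proof}
By a) and b) we have $G_Z\leq H$ for every part $Z$. Write $Z\sim Z'$ if $G_{Z\cup Z'}\leq H$. By Lemma \ref{overlap} this is an equivalence relation, and it is preserved by the permutations in a). By c) and Lemma \ref{overlap} some class, and hence every class, has at least two members.

A permutation of prime order $\ell$ which moves a class therefore moves at least $2\ell$ parts. So the permutations in a) preserve every class, and there is only one class. Now apply Lemma \ref{overlap} once more.
\end{proof}

\begin{corollary}\label{AB}
$G$ is generated by a $2$-frame $\mathbf A$ together with a $3$-frame $\mathbf B$. There are $a\in\mathbf A$ and $b\in\mathbf B$ whose supports are disjoint and do not cover $X$.
\end{corollary}

\begin{proof}
Take parts $Z_0$ and $Z_{j,1},Z_{j,2},Z_{j,3}$ for $1\leq j\leq k+2$. Let $\mathbf B$ consist of the cyclic permutations of these $k+2$ triples. Let $\mathbf A$ consist of
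\begin{itemize}
\item the permutations $(Z_0\ Z_{1,1})$ and $(Z_{j,2}\ Z_{j+1,1})$ for $j\leq k+1$,
\item copies in $Z_{1,3},\ldots,Z_{k,3}$ of $k$ $2$-cycles generating $G$, one in each part,
\item a $2$-cycle exchanging a proper subset of $Z_{k+1,3}$ with a subset of $Z_{k+2,3}$.
\end{itemize}
These are frames, since $\mathbf A$ fixes $Z_{k+2,2}$ and $\mathbf B$ fixes $Z_0$. They generate $G$ by Lemma \ref{parts}. Let $a$ be the $2$-cycle in $Z_{1,3}$ and $b$ the permutation of the second triple.
\end{proof}

\section{The completed group ring}\label{ring}

Let $R=\Z G$, with augmentation $\aug:R\to\Z$ and augmentation ideal $I$. For an $\ell$-frame $\ba$ of length $n$, let $N_\ba\in R$ be the sum of the elements of the group generated by $\ba$. This group has order $\ell^n$.

\begin{definition}\label{norm}
For $r\in R$ consider all expressions of $r$ as a finite sum
$$r=\sum_j r_jN_{\ba_j}r_j',$$
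where $r_j,r_j'\in R$ and $\ba_j$ is a frame of length $n_j\geq1$. Let $\|r\|$ be the infimum of the set consisting of $1$ and all the resulting numbers $\sum_j1/n_j$. Then
$$\|r+r'\|\leq\|r\|+\|r'\|,\qquad\|rr'\|\leq\min\{\|r\|,\|r'\|\}.$$
We denote by $\hR$ the Hausdorff completion of $R$ for the pseudo-metric $\|r-r'\|$.
\end{definition}

Thus $\hR$ is a ring, the two inequalities persist in $\hR$, and a series converges whenever the norms of its terms are summable. The norm of a row or matrix is the sum of the norms of its entries. For an $R$-module $M$ we put $\widehat M=\hR\otimes_RM$, and $M_G=M/IM$ denotes the coinvariants.

Since $\iota_U$ preserves frames, it extends to a ring homomorphism $\iota_U:\hR\to\hR$. If $U$ and $U'$ are disjoint, the images of $\iota_U$ and $\iota_{U'}$ commute.

The two primes are needed to produce small elements of augmentation one. For each $n$ choose a $2$-frame $\ba$ and a $3$-frame $\bb$ of length $n$, and integers with $2^ne+3^ne'=1$. Then
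\begin{equation}\label{sigma}
\sigma_n=eN_\ba+e'N_\bb\qquad\text{satisfies}\qquad\aug(\sigma_n)=1,\quad\|\sigma_n\|\leq2/n.
\end{equation}

\begin{lemma}\label{unit}
If $g_1,\ldots,g_m$ generate $G$, then $1=\sum_ip_i(1-g_i)$ for some $p_i\in\hR$. In particular $\hR I=\hR$.
\end{lemma}

\begin{proof}
Put $\theta_j=\sigma_{2^j}$ and write $1-\theta_j=\sum_ir_{ji}(1-g_i)$ with $r_{ji}\in R$. The series $p_i=\sum_{j\geq1}\theta_1\cdots\theta_{j-1}r_{ji}$ converge, and $\sum_ip_i(1-g_i)$ is a telescoping series with sum $1$.
\end{proof}

Applying $\iota_U$, we see that the lemma also holds for $G_U$, with coefficients in $\iota_U(\hR)$. The proof of the next result follows the pattern of \cite{ST,Thumann2}.

\begin{proposition}\label{vanish}
$H_i(G;M)=0$ for all $i\geq0$ and all right $\hR$-modules $M$. In particular $\Tor_i^R(\hR,\Z)=0$ for all $i\geq0$.
\end{proposition}

\begin{proof}
The case $i=0$ follows from Lemma \ref{unit}. Suppose that the claim holds for all $M$ and all $i<n$, where $n\geq1$. We prove it for $i<2n$.

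Let $U$ and $U'$ be disjoint non-empty clopen sets. Then $M$ is an $\hR$-module through $\iota_{U'}$, and $H_q(G_{U'};M)$ is an $\hR$-module through $\iota_U$. Hence $H_p(G_U;H_q(G_{U'};M))=0$ if $p<n$ or $q<n$. The Lyndon--Hochschild--Serre spectral sequence gives
$$H_i(G_U\times G_{U'};M)=0\quad\text{for }i<2n.$$
By the same spectral sequence, this vanishing passes to every subgroup of $G$ in which $G_U\times G_{U'}$ is subnormal.

Consider the poset of partitions of $X$ into at least two non-empty clopen sets, ordered by refinement. It is directed, so its realisation is contractible. Take a simplex, and let $\pi$ be its finest partition. Its stabiliser contains $\prod_{U\in\pi}G_U$ as a normal subgroup, and so has no homology with coefficients in $M$ in degrees below $2n$. The equivariant homology spectral sequence \cite[VII.7]{Brownbook} now shows that the same is true of $G$.
\end{proof}

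We can already prove the lower bound in the Main Theorem. It is an $\ell^2$-argument, and could also be deduced from \cite{Thumann2}.

\begin{proposition}\label{lower}
Let $(F_*,\partial_*)$ be a free resolution of $\Z$ over $R$ with $F_n$ of finite rank $c_n$ for all $n$. Then $c_n\geq2$ for all $n\geq1$.
\end{proposition}

\begin{proof}
For a matrix $A$ over $R$, let $\rk A$ be the von Neumann dimension of the closure of its image on $\ell^2$; see \cite[Chapter 1]{Lueck}. This rank is subadditive, does not increase under multiplication, and is positive on non-zero matrices. For an $\ell$-frame $\ba$ of length $n$ we have $\rk N_\ba=\ell^{-n}\leq1/n$. Hence $\rk A\leq\|A\|$.

Put $\partial_0=0$. As $\partial_n\partial_{n+1}=0$, we have $\rk\partial_n+\rk\partial_{n+1}\leq c_n$. By Proposition \ref{vanish} the complex $\widehat F_*$ is exact, and hence contractible. Approximating a contraction by matrices over $R$, we can write the identity of $F_n$ as $\partial_{n+1}h+h'\partial_n+E$ with $\|E\|$ arbitrarily small. Therefore
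$$c_n=\rk\partial_n+\rk\partial_{n+1}.$$
By induction every $\rk\partial_n$ is an integer. Since $G$ has torsion, its cohomological dimension is infinite, so $\partial_n\neq0$ for all $n\geq1$. The claim follows.
\end{proof}

\section{Generators of syzygies and proof of the main result for resolutions}\label{syz}

We first show that many elements, each fixed by a long frame, can be replaced by a single element. We then use this twice: over $R$, to generate a syzygy, and over $\hR$, to identify the next one.

\subsection{Merging generators}

\begin{lemma}\label{onestep}
Let $\ell\in\{2,3\}$, $h\geq0$ and $e\in\Z$, and let $(a_1,\ldots,a_{h+2k})$ be an $\ell$-frame. Let $x$ be an element of an $R$-module which is fixed by some $\ell$-frame of length $2(h+2k)$. Then there is $m\in R$ with $\aug(m)=e$ such that $mx$ is fixed by $a_1,\ldots,a_h$ and
$$Ix=\sum_{j=h+1}^{h+2k}R(1-a_j)mx.$$
\end{lemma}

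\begin{proof}
Split the frame fixing $x$ into two frames $\bb'$ and $\bb''$ of length $h+2k$. Let $W'$ and $W''$ be the complements of the unions of their respective supports. Choose $\ell$-cycles $t_{h+1},\ldots,t_{h+k}$ generating $G_{W'}$ and $t_{h+k+1},\ldots,t_{h+2k}$ generating $G_{W''}$, with supports properly contained in $W'$ and $W''$ respectively. By Lemma \ref{overlap} the $t_j$ generate $G$.

For $h<j\leq h+k$ replace the $j$-th term of $\bb'$ by $t_j$, and for $h+k<j\leq h+2k$ do the same with $\bb''$. The result is an $\ell$-frame, so some $g_j\in G$ conjugates it to $(a_1,\ldots,a_{h+2k})$. Then $g_jx$ is fixed by $a_i$ for all $i\neq j$, and
$$(1-a_j)g_jx=g_j(1-t_j)x.$$
Let $g_0$ conjugate $\bb'$ itself to $(a_1,\ldots,a_{h+2k})$, so that $g_0x$ is fixed by every $a_i$. Put
$$m=(e-2k)g_0+\sum_{j=h+1}^{h+2k}g_j.$$
Then $mx$ is fixed by $a_1,\ldots,a_h$, and $(1-a_j)mx=g_j(1-t_j)x$ for $j>h$. The $1-t_j$ generate $I$ as a left ideal, and the lemma follows.
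\end{proof}

\begin{lemma}\label{pack}
Let $\ell\in\{2,3\}$ and let $\ba$ be an $\ell$-frame of length $n$. Let $x_1,x_2,\ldots$ be elements of an $R$-module $M$, where $x_i$ is fixed by an $\ell$-frame of length $n_i$ and
$$\sum_i\frac1{n_i}\leq\frac1{2n+4k}.$$
Assume either that there are finitely many $x_i$, or that $M=\hR^d$ and $\sum_i\|x_i\|<\infty$. Then, given integers $e_i$, there are $m_i\in R$ with $\aug(m_i)=e_i$ such that $y=\sum_im_ix_i$ is fixed by $\ba$ and $Ix_i\subseteq Iy$ for all $i$.
\end{lemma}

\begin{proof}
Reorder so that $n_1\leq n_2\leq\cdots$. Then $n_i\geq i(2n+4k)\geq2(n+2ki)$. Extend $\ba$ to an infinite sequence $a_1,a_2,\ldots$ whose initial segments are $\ell$-frames. Let $m_i$ be given by Lemma \ref{onestep}, applied to $x_i$ with $h=h_i=n+2k(i-1)$ and $e=e_i$. Every $m_ix_i$ is fixed by $\ba$, and so is $y$.

If $h_i<j\leq h_{i+1}$, then $a_j$ fixes $m_lx_l$ for all $l>i$. Hence
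$$(1-a_j)m_ix_i=(1-a_j)y-\sum_{l<i}(1-a_j)m_lx_l\ \in\ Iy+\sum_{l<i}Ix_l.$$
The elements on the left generate $Ix_i$. Now use induction on $i$.
\end{proof}

Fix $\mathbf A,\mathbf B,a,b$ as in Corollary \ref{AB}, let $n_0$ be the larger of the lengths of $\mathbf A$ and $\mathbf B$, and put
$$\gamma=(1-a)(1-b)=(1-b)(1-a),\qquad\epsilon_0=\frac1{2n_0+4k}.$$

\begin{proposition}\label{merge}
Let $x_1,\ldots,x_m$ be elements of an $R$-module $M$, where $x_i$ is fixed by a frame of length $n_i$ and $\sum_i1/n_i\leq\epsilon_0$. Given integers $e_i$, there is $v\in\sum_iRx_i$ such that
$$\gamma v=0,\qquad v\equiv\sum_ie_ix_i\pmod{IM},\qquad Ix_i\subseteq Rv\ \text{ for all }i.$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{pack} separately to the elements fixed by $2$-frames and to those fixed by $3$-frames. This gives $y$ fixed by $\mathbf A$ and $y'$ fixed by $\mathbf B$. Put $v=y+y'$. The first two assertions are clear.

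In $M/Rv$ the element $y=-y'$ is fixed by both $\mathbf A$ and $\mathbf B$, and hence by $G$. So $Iy+Iy'\subseteq Rv$, which gives the third assertion.
\end{proof}

\subsection{Construction of the generators}

Our aim is the following.

\begin{theorem}\label{key}
Let $K$ be a finitely generated $R$-module and $d\geq1$. Suppose that $\hK\cong\hR^d$ and that $K_G$ can be generated by $d+1$ elements. Then there is an epimorphism $R^{d+1}\to K$ such that the kernel of the induced map $\hR^{d+1}\to\hK$ is isomorphic to $\hR$.
\end{theorem}

The first $d$ generators will approximate a basis of $\hK$, and the last will come from Proposition \ref{merge}. The next lemma allows us to correct the error of this approximation exactly. This is what prevents errors from accumulating along the resolution.

\begin{lemma}\label{room}
There is $\epsilon_1>0$ with the following property. If $\Theta$ is a $d\times d$ matrix over $\hR$ with $\|\Theta\|<\epsilon_1$, then there is a row $y\in\hR^d$ such that $\hR y=\hR\gamma y$ and this module contains all the rows of $\Theta$.
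\end{lemma}

\begin{proof}
Choose $n$ with $2k^2/n\leq\epsilon_0$ and put $\epsilon_1=1/(6n+12k)$.

\smallskip\noindent
(1) \emph{There are rows $y_2,y_3\in\hR^d$, with $y_\ell$ fixed by an $\ell$-frame of length $n$, such that $\hR y_2+\hR y_3$ contains the rows of $\Theta$.}

An element of $\hR$ of norm less than $\delta$ is the sum of a series in $R$ whose norms add up to less than $\delta$. So the rows of $\Theta$ can be written as convergent series
$$\theta_i=\sum_jr_{ij}N_{\ba_j}x_j,\qquad r_{ij}\in R,\quad x_j\in R^d,$$
where $\ba_j$ is an $\ell_j$-frame of length $n_j$, $\ell_j\in\{2,3\}$ and $\sum_j1/n_j<\epsilon_1$. Split $\ba_j$ into two frames of length at least $n_j/3$. This gives a factorisation $N_{\ba_j}=N_j'N_j''$. The row $z_j=N_j''x_j$ is fixed by the second of the two frames, and $\|z_j\|\leq3d/n_j$.

Applying Lemma \ref{pack} to the $z_j$, once for each prime, we get $y_2$ and $y_3$, fixed by frames of length $n$, with $Iz_j\subseteq Ry_{\ell_j}$. As $1\in\hR I$, there are $p_j\in\hR$ with $z_j=p_jy_{\ell_j}$. Therefore
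$$\theta_i=\Big(\sum_{\ell_j=2}r_{ij}N_j'p_j\Big)y_2+\Big(\sum_{\ell_j=3}r_{ij}N_j'p_j\Big)y_3,$$
where both series converge because $\|N_j'\|\leq3/n_j$.

\smallskip\noindent
(2) \emph{There is $y\in\hR y_2+\hR y_3$ with $y_2,y_3\in\hR\gamma y$.}

Choose pairwise disjoint non-empty clopen sets $U,U',W$ such that the support of $a$ is properly contained in $U$ and that of $b$ in $U'$. Translating $y_2$ and $y_3$ by elements of $G$, we may assume that their frames are copies in $W$ of frames.

The group $G_U$ is generated by $k$ conjugates of $a$. By Lemma \ref{unit} we have $1=\sum_{i=1}^kq_i(1-a)g_i$ with $q_i\in\iota_U(\hR)$ and $g_i\in G_U$. The same holds for $b$ and $U'$. Multiplying the two identities gives
\begin{equation}\label{gammaunit}
1=\sum_{l=1}^{k^2}q_l'\gamma h_l,\qquad q_l'\in\hR,\quad h_l\in G_{U\cup U'}.
\end{equation}

Each of the $2k^2$ rows $h_ly_\ell$ is fixed by a frame of length $n$ in $G_W$. Let $R_W=\Z G_W$, with augmentation ideal $I_W$. Proposition \ref{merge}, applied to the group $G_W\cong G$, gives $y\in Ry_2+Ry_3$ with $I_Wh_ly_\ell\subseteq R_Wy$ for all $l$ and $\ell$. Since $\gamma$ commutes with $R_W$, it follows that
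$$I_W\gamma h_ly_\ell\subseteq R_W\gamma y.$$
As $1\in\hR I_W$, we get $\gamma h_ly_\ell\in\hR\gamma y$. Then $y_\ell\in\hR\gamma y$ by \eqref{gammaunit}.

\smallskip
By (2) we have $\hR y=\hR\gamma y=\hR y_2+\hR y_3$, and the lemma follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\kappa$ be a column of generators $\kappa_1,\ldots,\kappa_c$ of $K$, and let $\hat u$ be a column consisting of a basis of $\hK$. There are matrices $\hat\alpha,\hat\beta$ over $\hR$ with
$$\hat u=\hat\alpha\kappa,\qquad\kappa=\hat\beta\hat u,\qquad\hat\alpha\hat\beta=1.$$
The rows of $1-\hat\beta\hat\alpha$ are relations among the $\kappa_j$ in $\hK$. By right exactness of the tensor product, $1-\hat\beta\hat\alpha=\hat\mu\rho$, where $\hat\mu$ is a finite matrix over $\hR$ and $\rho$ is a finite matrix over $R$ with $\rho\kappa=0$. Choose integer linear combinations $w_0,\ldots,w_d$ of the $\kappa_j$ whose images generate $K_G$.

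\smallskip\noindent
(1) \emph{The generators.} Approximate $\hat\alpha,\hat\beta,\hat\mu$ by matrices $\alpha,\beta,\mu$ over $R$. By adding integer multiples of the elements \eqref{sigma}, we can prescribe the augmentations of the entries of $\alpha$ without spoiling the approximation. So we may assume that the entries $u_1,\ldots,u_d$ of $u=\alpha\kappa$ satisfy $u_i\equiv w_i\pmod{IK}$. Put
$$E=1-\beta\alpha-\mu\rho,\qquad\Theta=(\hat\alpha-\alpha)\hat\beta.$$
If the approximations are close enough, then $\|E\|<\epsilon_0/2$ and $\|\Theta\|<\epsilon_1$.

We have $\kappa=\beta u+E\kappa$ in $K$. By Definition \ref{norm}, $K$ is therefore generated by the $u_i$ and finitely many elements $x_j$, where $x_j$ is fixed by a frame of length $n_j$ and $\sum_j1/n_j<\epsilon_0/2$. Choose $n$ with $2/n<\epsilon_0/2$, and add to the $x_j$ the two summands $eN_\ba w_0$ and $e'N_\bb w_0$ of $\sigma_nw_0$.

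Apply Proposition \ref{merge}, with coefficient $1$ for these two elements and $0$ for the others. We obtain $v\in K$ with
$$\gamma v=0,\qquad v\equiv w_0\pmod{IK},\qquad Ix_j\subseteq Rv\ \text{ for all }j.$$
The quotient of $K$ by the submodule generated by $u_1,\ldots,u_d,v$ is generated by $G$-fixed elements. So it equals its own module of coinvariants, which is zero by the choice of the $w_i$. Thus $u_1,\ldots,u_d,v$ generate $K$.

\smallskip\noindent
(2) \emph{The kernel.} Identify $\hK$ with the module $\hR^d$ of rows by means of $\hat u$. Then the $u_i$ are the rows of $\alpha\hat\beta=1-\Theta$, and $v$ is a row with $\gamma v=0$. These rows generate $\hR^d$, so
$$1=A(1-\Theta)+Bv$$
for some square matrix $A$ and some column $B$ over $\hR$.

Let $y$ be given by Lemma \ref{room}. The rows of $\Theta-\Theta By$ lie in $\hR y=\hR\gamma y$, so there is a column $D$ with $D\gamma y=\Theta-\Theta By$. The column $Z=\Theta B+D\gamma$ satisfies $Zy=\Theta$ and $Zv=\Theta Bv$. Hence, for $v'=v+yA(1-\Theta)$,
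$$Zv'=\Theta Bv+\Theta A(1-\Theta)=\Theta.$$
Replace $v$ by $v'$, and then $1-\Theta$ by $(1-\Theta)+Zv'=1$. These two steps are elementary changes of basis in $\hR^{d+1}$. After them, the first $d$ basis vectors map to a basis of $\hK$. So the kernel is free of rank one.
\end{proof}

\subsection{Free resolutions for $sV$}

Let $n\geq1$, and let $F_{n-1}\to\cdots\to F_0\to\Z\to0$ be an exact sequence with each $F_i$ finitely generated and free. Write $K_n$ for the kernel of the map leaving $F_{n-1}$. Since $G$ is of type $\FP_\infty$, the module $K_n$ is finitely generated \cite[VIII.4]{Brownbook}.

Let $F_n\to K_n$ be an epimorphism from a finitely generated free module, with kernel $K_{n+1}$. By dimension shifting, Proposition \ref{vanish} and Theorem \ref{known} iii), both $\Tor_1^R(\hR,K_n)$ and $\Tor_1^R(\Z,K_n)$ vanish. So we have exact sequences
\begin{equation}\label{exact}
0\to\hK_{n+1}\to\widehat F_n\to\hK_n\to0,\qquad
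0\to(K_{n+1})_G\to(F_n)_G\to(K_n)_G\to0.
\end{equation}

\begin{proposition}\label{extend}
Suppose that $\hK_n\cong\hR^d$ and $(K_n)_G\cong\Z^{d+(-1)^n}$ for some $d\geq1$. Then the given sequence extends to a free resolution in which $F_n$ has rank $d+1$ and $F_j$ has rank two for all $j>n$.
\end{proposition}

\begin{proof}
Let $F_n=R^{d+1}\to K_n$ be given by Theorem \ref{key}. By \eqref{exact} we have $\hK_{n+1}\cong\hR$ and $(K_{n+1})_G\cong\Z^{1+(-1)^{n+1}}$. So $K_{n+1}$ satisfies the hypothesis with $d=1$, and we can continue indefinitely.
\end{proof}

\begin{theorem}\label{mainres}
The trivial module for $sV$ has a free resolution of rank one in degree zero and rank two in all positive degrees. No free resolution of finite type has rank less than two in any positive degree.
\end{theorem}

\begin{proof}
Take $F_0=R$, so that $K_1=I$. Then $\widehat I\cong\hR$ by Proposition \ref{vanish}, and $I_G=H_1(G;\Z)=0$. Apply Proposition \ref{extend} with $n=d=1$. The second statement is Proposition \ref{lower}.
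\end{proof}

\begin{remark}
So far we have used only \eqref{equiv}, the closure properties of admissible homeomorphisms, and the facts that $G$ is simple, acyclic and of type $\FP_\infty$. The twisted Brin--Thompson groups of Belk and Zaremsky \cite{BZ} have the first three properties by \cite{BZ}, and they are acyclic by a theorem of Palmer and Wu \cite{PW}. Hence Theorem \ref{mainres} holds for every twisted Brin--Thompson group of type $\FP_\infty$.
\end{remark}

\section{The case of classifying spaces}

To obtain a $K(G,1)$ we start from a presentation and apply Proposition \ref{extend} to the second homotopy group of its $2$-complex. We need a presentation for which this module becomes free over $\hR$.

\subsection{Construction of the $2$-skeleton}

\begin{proposition}\label{pres}
The group $G$ has a presentation
$$\langle x,z\mid x^Pz^{-Q},\ r_2,\ r_3,\ r_4,\ r_5\rangle$$
in which $P$ and $Q$ are odd and are the orders of $x$ and $z$ in $G$.
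\end{proposition}

For a finite non-empty set $J$, let $G(J)$ be the group of admissible homeomorphisms of $X\times J$, whose bricks are the sets $B\times\{i\}$ with $B$ a brick of $X$. A partition of $X$ into $|J|$ bricks identifies $G(J)$ with $G$. The alternating group $\Alt(J)$ is a subgroup of $G(J)$, and $G(K)\leq G(J)$ for $K\subseteq J$. Let $\infty$ and $\infty'$ be two symbols.

\begin{lemma}\label{y}
There is $y\in G(\{\infty,\infty'\})$, of finite order prime to $6$, such that $G(J)=\langle y,\Alt(J)\rangle$ whenever $\infty,\infty'\in J$ and $|J|\geq4$.
\end{lemma}

\begin{proof}
The commutator of two cyclic permutations with just one moved point in common is a cyclic permutation of length three. All $3$-cycles of $G$ are conjugate. So, for any primes $\ell$ and $\ell'$, every $3$-cycle is the commutator of an $\ell$-cycle and an $\ell'$-cycle. It follows that $G$ is generated by elements $c_1,\ldots,c_{2k}$ whose orders are distinct primes greater than $3$.

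Take a further prime $\ell\geq2k+4$ and a partition of $X$ into non-empty clopen sets $Y_1,\ldots,Y_{\ell-1}$. We use the sets $Y_j\times\{i\}$ as parts. Let $y$ be the product of the following elements, whose supports are disjoint:
\begin{itemize}
\item a cyclic permutation $y_0$ of the $\ell$ parts $Y_1\times\{\infty\}$ and $Y_j\times\{\infty'\}$, $1\leq j<\ell$;
\item the copy of $c_j$ in $Y_{j+1}\times\{\infty\}$, for $1\leq j\leq2k$;
\item an element of yet another prime order greater than $3$, supported in the parts $Y_{2k+2}\times\{\infty\}$ and $Y_{2k+3}\times\{\infty\}$, and mapping the first of them to a set meeting both.
\end{itemize}
Each factor is a power of $y$. Since $\Alt(J)$ is $2$-transitive, the conjugates of $y_0$ under $\Alt(J)$ generate a group which is transitive on the parts. Now apply Lemma \ref{parts}.
\end{proof}

Fix such a $y$, of order $\nu$, and a set $J$ of eight elements containing $\infty$ and $\infty'$. As $G$ is finitely presented, the kernel of $\langle y\rangle*\Alt(J)\to G(J)$ is normally generated by a finite set $\mathcal R$. As $G(J)$ is simple, it is the normal closure of $\Alt(J)$. So we may assume that $\mathcal R$ contains an element $\rho$ which maps to $y$ when $\Alt(J)$ is killed.

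\begin{lemma}\label{local}
Let $\Omega\supseteq J$ be finite. Let $\Gamma$ be the quotient of $\langle y\rangle*\Alt(\Omega)$ by $\mathcal R$ and by the relations that $y$ commutes with $\Alt(\Omega\setminus\{\infty,\infty'\})$. Then the natural map $\Gamma\to G(\Omega)$ is an isomorphism.
\end{lemma}

\begin{proof}
By the choice of $\mathcal R$ there is a homomorphism $\lambda_J:G(J)\to\Gamma$ which is the identity on $y$ and on $\Alt(J)$. For $K\subseteq\Omega$ with $|K|=4$, choose $g\in\Alt(\Omega)$ with $gK\subseteq J$ and define
$$\lambda_K:G(K)\to\Gamma,\qquad\lambda_K(f)=g^{-1}\lambda_J(gfg^{-1})g.$$

We check that this is independent of $g$. Multiplying $g$ on the left by an element of $\Alt(J)$ changes nothing. So we need only compare two choices which agree on $K$ and map it to a set $K_0\subseteq J$ containing $\infty$ and $\infty'$. These differ by an element of $\Alt(\Omega\setminus K_0)$. Such an element centralises $G(K_0)$ in $G(\Omega)$, and it centralises $\lambda_J(G(K_0))=\langle y,\Alt(K_0)\rangle$ in $\Gamma$, by Lemma \ref{y}. This proves independence. Given two sets $K$ and $K'$, we can use the same $g$ for both, so $\lambda_K$ and $\lambda_{K'}$ agree where both are defined.

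Call a transposition \emph{local} if it exchanges a subset of some $X\times\{i\}$ with a subset of some $X\times\{j\}$. A local transposition $\tau$ has a well defined lift $\lambda(\tau)=\lambda_K(\tau)$. Any two local transpositions lie in a common $G(K)$, so their lifts commute if their supports are disjoint.

An arbitrary transposition $\tau$ is a product of local ones with disjoint supports. Define $\lambda(\tau)$ to be the product of their lifts. Two such factorisations have a common refinement, so $\lambda(\tau)$ is well defined. Clearly $\lambda(\tau)^2=1$, and $\lambda(\tau_0\tau_1)=\lambda(\tau_0)\lambda(\tau_1)$ if $\tau_0$ and $\tau_1$ have disjoint supports. The identity
$$\lambda(\tau')\lambda(\tau)\lambda(\tau')^{-1}=\lambda(\tau'\tau\tau')$$
holds for local $\tau$ and $\tau'$, since it can be checked in one $G(K)$. It follows for all $\tau$ by factorising $\tau$, and then for all $\tau'$ by factorising $\tau'$.

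By Theorem \ref{known} iv) we obtain a homomorphism $G(\Omega)\to\Gamma$ which is a section of the natural map. It agrees with $\lambda_K$ on $G(K)$, because $G(K)$ is generated by transpositions of bricks. So its image contains $y$ and $\Alt(\Omega)$, and it is onto.
\end{proof}

Step (1) of the following proof combines an affine group with Carmichael's presentation of the alternating group, as in \cite{GKKL}. Step (3) merges two power relators modulo the centre, a device used in \cite{CR}.

\begin{proof}[Proof of Proposition \ref{pres}]
Put $h=\nu(|\mathcal R|+2)+1$, and choose a prime $p>8h$ with $p\equiv-1\pmod{12\nu}$. Then $q=(p-1)/2$ is prime to $6\nu$, and $-1$ is not a square in $\mathbb F_p$. Let $\Omega=\mathbb F_p\cup\{\infty,\infty'\}$, regard $J$ as a subset of $\Omega$, and identify $G$ with $G(\Omega)$.

Choose an integer $\kappa\equiv1\pmod\nu$ whose class generates the non-zero squares of $\mathbb F_p$. Consider the following elements of $\Alt(\Omega)$, the first two of which fix $\infty$ and $\infty'$:
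$$u:i\mapsto i+1,\qquad m:i\mapsto\kappa i,\qquad t=(0\ \infty\ \infty').$$
Then $x=uy$ has order $P=p\nu$ and $z=mt$ has order $Q=3q$. These orders are odd and coprime. The elements $u,y$ are positive powers of $x$, and $m,t$ are positive powers of $z$. We use the same letters for the corresponding words in $x$ and $z$.

\smallskip\noindent
(1) \emph{Three relators.} Put $t_i=u^itu^{-i}$, and let $f$ be a word in the $t_i$ representing $(0\ 1\ 2)\in\Alt(\Omega)$. The words
$$r_2=mxm^{-1}x^{-\kappa},\qquad r_3=(t_0t_1)^2,\qquad r_4=[y,f]$$
are trivial in $G$. Let $\Gamma_0=\langle x,z\mid x^P,z^Q,r_2,r_3,r_4\rangle$.

In $\Gamma_0$ we have $ut_iu^{-1}=t_{i+1}$ and $mt_im^{-1}=t_{\kappa i}$ for $i\in\mathbb F_p$. The group $\langle u,m\rangle$ is transitive on the unordered pairs in $\mathbb F_p$, so $t_i^3=(t_it_j)^2=1$ for all $i\neq j$. These are Carmichael's defining relations for the alternating group of degree $p+2$, see \cite[\S6.3]{CM}. Hence $A=\langle t_i\mid i\in\mathbb F_p\rangle\leq\Gamma_0$ maps isomorphically onto $\Alt(\Omega)$, and we identify the two groups.

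The elements $u$ and $m$ normalise $A$ and act on it as their images $\bar u,\bar m\in\Alt(\Omega)$ do. So $u_0=\bar u^{-1}u$ and $m_0=\bar m^{-1}m$ centralise $A$. Also $y$ commutes with $u$ and $f$. It therefore commutes with all $(i\ \ i+1\ \ i+2)$, and so with $\Alt(\mathbb F_p)$. By Lemma \ref{local}, the map $\Gamma_0\to G$ is onto, and its kernel is normally generated by
$$\mathcal S=\mathcal R\cup\{u_0,m_0\}.$$

Let $T$ be the quotient of $\Gamma_0$ by the normal closure of $A$. It is generated by $y,u,m$, which are the images of $\rho,u_0,m_0$. Moreover $T$ is normally generated by $my$. Indeed, killing $my$ kills $m$ and $y$, whose orders are coprime. Then $r_2$ kills $u$, since $\kappa\not\equiv1\pmod p$.

\smallskip\noindent
(2) \emph{One further relator.} Let $s_1,\ldots,s_{h-1}$ list the elements $y^{-i}\sigma y^i$ for $\sigma\in\mathcal S$ and $0\leq i<\nu$. Choose $s_h\in\langle\rho,u_0,m_0\rangle$ so that $s_1\cdots s_h$ maps to $my$ in $T$. Every $s_j$ is trivial in $G$ and centralises $\Alt(\Omega\setminus J)$.

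Choose $g_j\in A$ such that the sets $J_j=g_jJ$ are pairwise disjoint. Their union misses at least three points of $\Omega$. Put
$$w=\prod_{j=1}^hg_js_jg_j^{-1},$$
and let $\Gamma_1$ be the quotient of $\Gamma_0$ by the normal closure of $w$. We claim that $\Gamma_1\to G$ is an isomorphism.

The $j$-th factor of $w$ centralises $\Alt(\Omega\setminus J_j)$. In $\Gamma_1$ it is a word in the other factors, so it also centralises $\Alt(\Omega\setminus\bigcup_{l\neq j}J_l)$. These two subgroups generate $A$. Thus every $s_j$ centralises $A$ in $\Gamma_1$. It follows that $\mathcal S$ centralises the subgroup $A^*$ generated by the groups $y^iAy^{-i}$.

Since $\Gamma_1$ is generated by $A,y,u_0,m_0$, the subgroup $A^*$ is normal. The quotient $\Gamma_1/A^*$ is $T$ modulo the normal closure of $my$, which is trivial. So $\Gamma_1=A^*$. Hence $\Gamma_1$ is perfect and $\mathcal S$ is central in it. Because $H_1(G;\Z)=H_2(G;\Z)=0$, every central extension of $G$ splits, and a perfect one has trivial kernel. This proves the claim.

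\smallskip\noindent
(3) \emph{Merging $x^P$ and $z^Q$.} The element $c=x^P$ is central in $\langle x,z\mid x^Pz^{-Q}\rangle$. The abelianisation of this group is $\Z$, with $x\mapsto Q$ and $z\mapsto P$. Let $n\Z$ be the subgroup generated by the images of $r_2,r_3,r_4$. We have $n\neq0$, since $r_3$ has non-zero image. Let $e$ be the image of a word representing $w$.

As $\Gamma_1$ is perfect, $\gcd(n,e,PQ)=1$. So there is $j\in\Z$ with $\gcd(n,e+jPQ)=1$. Put $r_5=wc^j$. Then $\langle x,z\mid x^Pz^{-Q},r_2,r_3,r_4,r_5\rangle$ is perfect, and its quotient by the central subgroup $\langle c\rangle$ is $\Gamma_1\cong G$. As in (2), it is isomorphic to $G$.
\end{proof}

\subsection{Construction of the higher skeleta}

For a finite subgroup $C\leq G$ and $r\in\hR$, put $\Tr_C(r)=\sum_{g\in C}grg^{-1}$. We shall apply the familiar trace criterion for projectivity.

\begin{lemma}\label{trace}
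Let $C=\langle x\rangle\leq G$ be cyclic of odd order and let $N_x=\sum_{g\in C}g$. Then $\Tr_C(e)=1$ for some $e\in\hR$. Consequently $\hR N_x$ is projective, and for $r\in\hR$ we have
$$rN_x=0\iff r\in\hR(x-1),\qquad r(x-1)=0\iff r\in\hR N_x.$$
\end{lemma}

\begin{proof}
Let $S\neq1$ be a Sylow subgroup of $C$ and let $c\in S$ have prime order. A point moved by $c$ has trivial stabiliser in $S$, so it has a clopen neighbourhood $D$ whose $S$-translates are pairwise disjoint. Take a $2$-frame $(a_1,\ldots,a_n)$ whose supports lie in $D$ and do not cover it. The $S$-conjugates of the $a_i$ generate an elementary abelian $2$-group $E$.

A character of $E$ has non-trivial stabiliser in $S$ exactly when it is trivial on the subgroup $E_0=\{gcgc^{-1}\mid g\in E\}$. Choose one character from each free $S$-orbit, and let $f\in\Z E$ be $|E|$ times the sum of the corresponding primitive idempotents. Then
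$$\Tr_S(f)=|E|-[E:E_0]\sum_{g\in E_0}g.$$
The group $E_0$ contains the $2$-frame formed by the $n$ elements $a_ica_ic^{-1}$, so the last term has norm at most $1/n$. Also $\Tr_S(1)=|S|$ is prime to $|E|$.

Taking $n=2^j$, we find $f_j\in R$ with $\Tr_S(f_j)=1-\theta_j$ and $\|\theta_j\|\leq2^{-j}$. Each $\theta_j$ commutes with $S$. So $e_S=\sum_{j\geq1}\theta_1\cdots\theta_{j-1}f_j$ satisfies $\Tr_S(e_S)=1$, and $\Tr_C(e_S)=[C:S]$. These indices have no common factor, so a suitable integer combination $e$ of the $e_S$ has $\Tr_C(e)=1$.

Now $N_xeN_x=\sum_{g\in C}N_xg^{-1}eg=N_x$. So right multiplication by $e$ splits the map $\hR\to\hR N_x$, and $\hR N_x$ is projective. If $rN_x=0$, then
$$r=r(1-N_xe)=r\sum_{g\in C}ge(g^{-1}-1)\in\hR(x-1).$$
If $r(x-1)=0$, then $r=r\Tr_C(e)=reN_x$. The converse implications are clear.
\end{proof}

\begin{proposition}\label{transfer}
Let $\langle x,z\mid x^Pz^{-Q},r_2,\ldots,r_m\rangle$ be a presentation of $G$ with $m\geq2$, in which $P$ and $Q$ are odd and are the orders of $x$ and $z$. Then its $2$-complex is the $2$-skeleton of a $K(G,1)$ with $m$ cells of dimension $3$ and two cells in each higher dimension. Moreover, its relation module can be generated by two elements.
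\end{proposition}

\begin{proof}
The cellular chain complex of the universal cover is a partial resolution $R^m\to R^2\to R\to\Z$, in which $(r,r')\in R^2$ maps to $r(x-1)+r'(z-1)$. Here $K_2$ is the relation module and $K_3$ is the second homotopy group. The first relator maps to $(N_x,-N_z)\in K_2$. By \eqref{exact},
$$(K_2)_G\cong\Z^2,\qquad(K_3)_G\cong\Z^{m-2},$$
$$\hK_2=\ker(\hR^2\to\hR),\qquad\hK_3=\ker(\hR^m\to\hK_2).$$

Put $M=\hR N_x\oplus\hR N_z\subseteq\hK_2$ and $L=\hR(x-1)\cap\hR(z-1)$. By Lemma \ref{trace}, $M$ is projective, and $(r,r')\mapsto r(x-1)$ induces an isomorphism $\hK_2/M\cong L$.

The map $\hR\to M$, $r\mapsto(rN_x,-rN_z)$, has kernel $L$ by the same lemma. It is onto, because $\hR(x-1)+\hR(z-1)=\hR$ by Lemma \ref{unit}. Hence $L\oplus M\cong\hR$. In particular $L$ is projective, and so $\hK_2\cong M\oplus L\cong\hR$. By Theorem \ref{key}, $K_2$ has two generators.

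We have just seen that the first summand of $\hR^m$ maps onto $M$ with kernel $L$. The other $m-1$ summands therefore map onto $\hK_2/M\cong L$. The kernel $L'$ of this map satisfies $L\oplus L'\cong\hR^{m-1}$. Projection to these summands gives an exact sequence
$$0\to L\to\hK_3\to L'\to0,$$
which splits since $L'$ is projective. Thus $\hK_3\cong\hR^{m-1}$.

By Proposition \ref{extend}, with $n=3$ and $d=m-1$, the partial resolution extends to a resolution with ranks $1,2,m,m,2,2,\ldots$. We realise it one dimension at a time. Suppose that the $n$-skeleton has been built, where $n\geq2$, and that its universal cover has chain complex $F_n\to\cdots\to F_0$. This cover is $(n-1)$-connected, so by the Hurewicz theorem its $n$-th homotopy group is $K_{n+1}$. Attach $(n+1)$-cells along the images of a basis of $F_{n+1}$. The union of all these skeleta has contractible universal cover.
\end{proof}

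\begin{theorem}\label{mainspace}
For every $s\geq1$ there is a $K(sV,1)$ with one vertex, five cells in each of the dimensions $2$ and $3$, and two cells in every other positive dimension.
\end{theorem}

\begin{proof}
Apply Proposition \ref{transfer} to the presentation of Proposition \ref{pres}.
\end{proof}

\begin{remark}\label{gap}
We do not know whether $sV$ has a classifying space with exactly two cells in every positive dimension. By Proposition \ref{transfer} it would suffice to find a presentation $\langle x,z\mid x^Pz^{-Q},r_2\rangle$ of the kind considered there. There is no homological obstruction, since the relation module of our generating pair has two generators. So either $sV$ has a presentation with two generators and two relators, or this pair has a relation gap. Relation gaps do occur in other groups, by the work of Bartholdi, Bridson, Mikhailov and Nicholson \cite{BBMN}.
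\end{remark}

\end{document}
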